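\documentclass[amsmath,amssymb]{revtex4}

\usepackage{bm}

\begin{document}

\title{Rigorous Bounds on the Effective Temperature \\
in Heavy-Ion Collisions with Landau Initial Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

The inverse slope $T^*$ of kaon transverse-mass spectra in central Pb+Pb and Au+Au collisions, called the effective temperature, rises through the AGS energies, stays nearly flat at the SPS and rises again at RHIC. Following Van Hove~\cite{Hov}, this step has been read as a sign of deconfinement~\cite{GGB}. Ga\'zdzicki {\it et al.}~\cite{source} studied it with ideal hydrodynamics in 3+1 dimensions. They found numerically that Landau's initial condition, a Lorentz-contracted sphere at rest, gives too large a $T^*$ when it is tuned to the multiplicities and rapidity distributions. They attributed this to the very high initial energy density, and concluded that a large initial volume is needed.

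In boost-invariant simulations, $\langle p_T\rangle$ follows the temperature that corresponds to an entropy density of order $(dS/dy)/R^3$, where $R$ is the transverse radius~\cite{BO,GGLO}. The analytic support for this comes from rescaling arguments at constant sound velocity and from Gubser's solution~\cite{Rocha}, and its accuracy is debated~\cite{Gav}. For Landau's initial condition, only the one-dimensional flow is known exactly~\cite{Khal,BPS,Kam}. The transverse expansion has been simulated~\cite{source,Sen}, or estimated by switching to a second stage at a time of order $R$~\cite{Landau,Mil,Wong}. Such estimates suggest that $\langle p_T\rangle$ grows slowly with energy, but their error is not controlled. We know of no proof of an upper or lower bound of the right order.

In this work we prove both. Let $\mathcal{E}_T=\sum m_T$ and $\mathcal{P}_T=\sum p_T$ be sums over all final hadrons, and let $S$ be the initial entropy. For the contracted sphere and the first-order equation of state EOS-I of Ref.~\cite{source}, we show that at high energy every solution of the (3+1)-dimensional equations, with or without shocks, satisfies
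\begin{equation}\label{eq:main}
c\,T_R\le\frac{\mathcal{P}_T}{S}\le\frac{\mathcal{E}_T}{S}\le 2.7\,T_R,
\qquad
s(T_R)\asymp\frac{1}{R^3}\frac{dS}{dy}.
\end{equation}
Here $c>0$ is a numerical constant, $s(T)$ is the entropy density, $dS/dy$ is the central entropy per unit rapidity of the longitudinal flow, and $\asymp$ means equality up to bounded factors. Thus the initial energy density matters only through $dS/dy$, up to a bounded factor. In terms of the collision energy, $T_R\asymp s_{NN}^{1/12}(\ln s_{NN})^{-1/6}$. We also give an explicit upper bound for any initial temperature above the transition, and a tighter one for a flat disc, which limits the transverse flow from SPS to RHIC.

The method combines the conservation laws with the second law, in the spirit of the relative-entropy method~\cite{DD} and of Brenier's dual formulation of the Euler equations~\cite{Bre}. The new ingredient is that the potential of the one-dimensional flow is concave, and stays concave when the thickness varies across the transverse plane.

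\section{Hydrodynamics in 3+1 dimensions}

We use the metric $(+,-,-,-)$, with $z$ along the beam and $\bm{r}$ transverse to it. The fluid obeys
\begin{equation}
\partial_\mu T^{\mu\nu}=0,\qquad \partial_\mu(su^\mu)\ge0,\qquad
T^{\mu\nu}=(\varepsilon+P)u^\mu u^\nu-Pg^{\mu\nu}.
\end{equation}
These equations are understood in the sense of distributions, so shocks are allowed. Our statements concern any bounded solution with the given initial data. We do not discuss existence or need uniqueness.

For every vector $n$,
$T^{\mu\nu}n_\mu n_\nu=\varepsilon(u\cdot n)^2+P[(u\cdot n)^2-n^2]\ge0$.
The tensor $\int p^\mu p^\nu f\,d^3p/p^0$ of a gas out of equilibrium is positive in the same sense. Therefore, for any concave function $\Phi$ on space-time,
\begin{equation}\label{eq:balance}
\partial_\mu\left(T^{\mu\nu}\partial_\nu\Phi\right)=T^{\mu\nu}\partial_\mu\partial_\nu\Phi\le0 .
\end{equation}
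Kinks in $\Phi$ are allowed, because smoothing preserves concavity. At late times the flux of this current is $\sum p^\nu\partial_\nu\Phi$, summed over the free hadrons.

\subsection{Decoupling criterion}

Equation~(\ref{eq:main}) needs no particular freeze-out prescription. We require the matter to be a perfect fluid only in an early region $\Omega_1$, defined in Sec.~\ref{sec:upper}. Elsewhere $T^{\mu\nu}$ need only be conserved and positive, which allows for a hadronic cascade and for decays.

In isentropic flow, as in Ref.~\cite{source}, the multiplicity is proportional to $S$. Then $\mathcal{E}_T/S$ and $\mathcal{P}_T/S$ measure $\langle m_T\rangle$ and $\langle p_T\rangle$. A spectrum $dN/dm_T\propto m_Te^{-m_T/T^*}$ has
$\langle m_T\rangle=m+T^*+T^{*2}/(m+T^*)$.

In Sec.~\ref{sec:disc} we assume instead, as in Ref.~\cite{source}, that the fluid decouples on an isotherm $T=T_{fo}$ below the transition~\cite{CF}, through which the entropy flux $dS=s\,u\cdot d\sigma$ is outward. Inside this surface the tensor $\hat T^{\mu\nu}=T^{\mu\nu}+P_{fo}g^{\mu\nu}$ is conserved and positive, so it also obeys Eq.~(\ref{eq:balance}). On the surface,
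\begin{equation}\label{eq:fo}
\hat T^{\mu\nu}d\sigma_\mu=T_{fo}\,u^\nu dS .
\end{equation}

\section{Equations of state}

We neglect the net baryon density, so that $\varepsilon+P=Ts$. Above the transition temperature $T_c$, the plasma has
\begin{equation}
P=aT^4-B,\qquad \varepsilon=3aT^4+B,\qquad s=4aT^3,\qquad a=\frac{\pi^2}{90}g_q .
\end{equation}
The transition pressure $P_c$ is non-negative, so $B\le aT_c^4$.

The mixed and hadronic phases are arbitrary, provided that $P\ge0$, $P\ge aT^4-B$ and $s\le4aT^3$. The second condition says that the stable phase has the higher pressure. The third says that it has no more entropy than the plasma at the same temperature. Together they give, in every phase,
\begin{equation}\label{eq:eos}
P+B\ge\frac{\xi^2}{16a},\qquad \xi\equiv\frac{s}{T}.
\end{equation}
This covers EOS-I of Ref.~\cite{source} ($g_q=95/2$, $g_h=16$, $T_c=160$~MeV), and any resonance gas that meets the three conditions.

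\section{Initial conditions and results}

At $t=0$ the plasma is at rest, with uniform temperature $T_0>T_c$ and entropy density $s_0$, in the region $|z|\le\Delta(\bm{r})$. For the contracted sphere,
\begin{equation}
\Delta=\Delta_0\sqrt{1-r^2/R^2},\qquad \Delta_0=R/\gamma_0,\qquad \gamma_0=\sqrt{s_{NN}}/2m_N .
\end{equation}

\subsection{The plane flow}\label{sec:plane}

We first collect some properties of the flow of an infinite slab $|z|\le\Delta$. It serves only as a comparison function, so we continue it with the plasma equation of state down to zero temperature. Its fields carry a tilde, and indices $a,b$ run over $(t,z)$. We write $\theta=\ln(T_0/\tilde T)$, $\tilde u=(\cosh y,\sinh y)$ and $\tilde e=(\sinh y,\cosh y)$.

The flow has a potential, $\partial_a\phi=\tilde T\tilde u_a$, with Legendre transform $\chi=\phi-x^a\partial_a\phi$. It is symmetric in $z$, and for $z\ge0$ it has three regions. In the undisturbed core, $\phi=T_0t$ and $\chi=0$. In the simple wave,
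\begin{equation}
y=\sqrt3\,\theta,\qquad \frac{z-\Delta}{t}=\frac{\sqrt3\tanh y-1}{\sqrt3-\tanh y},\qquad \chi=\tilde T\Delta\sinh y .
\end{equation}
Where the two simple waves overlap, $0\le y\le\sqrt3\,\theta$ and
\begin{equation}\label{eq:khal}
\chi=\tilde T\Delta\left[\sinh y+\sqrt3\int_{y/\sqrt3}^{\theta}e^{2\theta'}I_0\!\left(\sqrt{\theta'^2-y^2/3}\right)d\theta'\right].
\end{equation}
This is Khalatnikov's solution~\cite{Khal}, as in Eq.~(58) of Ref.~\cite{Kam}, with the origin moved to the centre of the slab. $I_n$ are modified Bessel functions. The position is $x=\lambda\tilde u-b\tilde e$, where $\lambda=-\partial\chi/\partial\tilde T$ and $b=-\tilde T^{-1}\partial\chi/\partial y$ in the overlap region.

{\it Concavity.} Let $\omega=\tilde e\cdot\partial y$ be the expansion rate. The equations of motion are $\tilde u\cdot\partial\theta=\omega/3$ and $\tilde u\cdot\partial y=\tilde e\cdot\partial\theta$, and we call the last quantity $\kappa\omega/\sqrt3$. For $V=V_1\tilde u+V_2\tilde e$ they give
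\begin{equation}\label{eq:h}
h(V,V)\equiv-V^aV^b\partial_a\partial_b\phi
=\tilde T\omega\left(\frac{V_1^2}{3}+\frac{2\kappa}{\sqrt3}V_1V_2+V_2^2\right).
\end{equation}
In the core $\omega=0$. In the simple wave $\omega>0$ and $\kappa=1$. In the overlap region, with $q=\sqrt{\theta^2-y^2/3}$ and subscripts for derivatives, Eq.~(\ref{eq:khal}) gives
\begin{equation}\label{eq:lb}
\lambda_\theta=\sqrt3\,\Delta e^{2\theta}\left[I_0(q)+\frac{\theta}{q}I_1(q)\right],\qquad
b_\theta=\frac{\Delta}{\sqrt3}\,e^{2\theta}\,\frac{y}{q}I_1(q),
\end{equation}
together with $\lambda_y=b-b_\theta$ and $b_y=\lambda-\lambda_\theta/3$. Hence
\begin{equation}\label{eq:dx}
dx=(\lambda_\theta\,d\theta-b_\theta\,dy)\,\tilde u+\left(\tfrac13\lambda_\theta\,dy-b_\theta\,d\theta\right)\tilde e .
\end{equation}
Inverting this relation, we find
\begin{equation}\label{eq:kappa}
0\le\kappa=\frac{\sqrt3\,b_\theta}{\lambda_\theta}\le\frac{y}{\sqrt3\,\theta}\le1,\qquad
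\omega=\frac{3}{\lambda_\theta(1-\kappa^2)} .
\end{equation}
So $h\ge0$ everywhere. Since its gradient is continuous, $\phi$ is concave on the domain $t>0$, $|z|<t+\Delta$.

Equation~(\ref{eq:h}) also gives
\begin{equation}\label{eq:Dpar}
D_\parallel\equiv(\partial_t^2-\partial_z^2)\phi=\tfrac23\tilde T\omega=2h(\tilde u,\tilde u).
\end{equation}
Each element of entropy crosses each isotherm once, and $d\theta$ equals $\omega/3$ times the proper time elapsed. Therefore
\begin{equation}\label{eq:measure}
D_\parallel\,d^4x=\frac{d\theta\,dS}{2a\tilde T^2}.
\end{equation}
By Eq.~(\ref{eq:dx}), the entropy per unit area and unit rapidity on an isotherm is $s(\tilde T)\lambda_\theta/3$.

{\it Size of an isotherm.} Define
\begin{equation}
L(\theta)=\sqrt3\,\Delta\,e^{2\theta}I_0(\theta),\qquad
\rho=\frac{x\cdot\partial\theta}{\tilde u\cdot\partial\theta}=\lambda-\sqrt3\,\kappa b .
\end{equation}
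We claim that
\begin{equation}\label{eq:size}
0\le\rho\le L,\qquad 0\le\chi\le\tfrac12\tilde TL .
\end{equation}
In the simple wave, $\rho=\Delta(\sqrt3\cosh y-\sinh y)$, which lies between $0$ and $\sqrt3\Delta e^{2\theta}\le L$.

On the border $y=\sqrt3\,\theta$ of the overlap region,
\begin{equation}
b=\Delta(e^{2\theta}-\cosh y)\ge0,\qquad
\lambda-\sqrt3\,b=\Delta(\sqrt3\cosh y-\sinh y)>0 .
\end{equation}
Both quantities increase with $\theta$ at fixed $y$, by Eqs.~(\ref{eq:lb}) and (\ref{eq:kappa}). Also $\lambda\le\sqrt3\Delta e^{2\theta}I_0(q)$, by Eq.~(\ref{eq:khal}). So $0\le\sqrt3\,b\le\lambda\le L$ in the whole overlap region, which proves the first claim.

Since $b\ge0$, $\chi$ is largest on a given isotherm at $y=0$. Its value there is $\sqrt3\,\tilde T\Delta\int_0^\theta e^{2\theta'}I_0(\theta')\,d\theta'\le\tilde TL/2$. This proves the second claim.

\subsection{Upper bound}\label{sec:upper}

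Let $\Delta(\bm{r})$ be a smooth concave function on a bounded convex base, with maximum $\Delta_0$, such that $\Delta$ and $\Delta^2|\nabla\Delta|$ vanish at the rim. Define a transverse size $\ell$ by
\begin{equation}
\frac{1}{\ell^2}=\frac{\int\Delta|\nabla\Delta|^2d^2r}{\Delta_0^2\int\Delta\,d^2r}.
\end{equation}
For the contracted sphere, $\ell^2=R^2/2$.

\medskip
\noindent{\bf Result 1.} {\it For every $T_1$ with $T_c\le T_1<T_0$,}
\begin{equation}\label{eq:upper}
\frac{\mathcal{E}_T}{S}\le\sqrt2\left[\frac{\varepsilon(T_1)}{s(T_1)}+6\,T_1\frac{L_1^2}{\ell^2}\right],\qquad
L_1=\sqrt3\,\Delta_0\,\frac{T_0^2}{T_1^2}\,I_0\!\left(\ln\frac{T_0}{T_1}\right).
\end{equation}

The first term is the energy per entropy left after longitudinal cooling to $T_1$. The second limits the effect of the transverse expansion up to that moment. The proof has four steps.

{\it (i) A concave function in four dimensions.} At each $\bm{r}$, take the plane potential for the thickness $\Delta(\bm{r})$. By scaling, $\phi=\Delta\,\phi_1(t/\Delta,z/\Delta)$, where $\phi_1$ belongs to the slab with $\Delta=1$. With $\bm{g}=\nabla\Delta/\Delta$, we have $\nabla\phi=\chi\bm{g}$. For a four-vector $V=(V_\parallel,\bm{V})$,
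\begin{equation}\label{eq:hess}
-V^\mu V^\nu\partial_\mu\partial_\nu\phi=h(W,W)-\frac{\chi}{\Delta}V^iV^j\partial_i\partial_j\Delta,
\qquad W=V_\parallel-(\bm{g}\cdot\bm{V})\,x,
\end{equation}
where $x=(t,z)$. Both terms are non-negative. So $\phi$ is concave in all four coordinates, on the convex domain $t>0$, $|z|<t+\Delta(\bm{r})$ over the base. We put
\begin{equation}
k=|\nabla\phi|=\chi g,\qquad
D_\perp=-\nabla^2\phi=g^2h(x,x)-\chi\frac{\nabla^2\Delta}{\Delta}\ge0,\qquad
D=\partial^\mu\partial_\mu\phi=D_\parallel+D_\perp .
\end{equation}

Let $\psi=\tilde T^2-T_1^2-2k^2$, and let $\Omega_1$ be the region where $\psi>0$. It is bounded, and lies inside $\{\tilde T>T_1\}$. Define $\Phi$ as the infimum of the tangent planes to $\phi$ at the points of $\Omega_1$. Then $\Phi$ is concave everywhere, has a bounded gradient, and equals $\phi$ in $\Omega_1$.

At a point of $\Omega_1$, any on-shell momentum satisfies
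\begin{equation}
p^\nu\partial_\nu\phi\ge(\tilde T-k)\,m_T\ge\left(\sqrt{T_1^2+2k^2}-k\right)m_T\ge\frac{T_1}{\sqrt2}\,m_T .
\end{equation}
The gradients of $\Phi$ lie in the closed convex hull of these gradients, so they obey the same inequality.

{\it (ii) A pointwise inequality.} Consider the current
\begin{equation}
J^\mu=T^{\mu\nu}\partial_\nu\Phi-\psi_+\,su^\mu ,
\end{equation}
where $\psi_+=\psi$ in $\Omega_1$ and $\psi_+=0$ outside. Here $T^{\mu\nu}$, $s$ and $u$ belong to the actual three-dimensional flow. The final flux of $J$ is at least $T_1\mathcal{E}_T/\sqrt2$. Its initial flux is
\begin{equation}\label{eq:init}
S\left[\frac{\varepsilon_0T_0}{s_0}-T_0^2+T_1^2\right]=S\left[T_1^2-\frac{T_0^2}{4}+\frac{B}{4aT_0^2}\right].
\end{equation}
Outside $\Omega_1$, $\partial\cdot J\le0$ by Eq.~(\ref{eq:balance}).

Inside, $\partial_\mu\psi=2V^\nu\partial_\mu\partial_\nu\phi$ with $V=(\tilde T\tilde u,-2\nabla\phi)$. Put $Y=-V^\mu V^\nu\partial_\mu\partial_\nu\phi$. Using the second law and completing the square,
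\begin{equation}\label{eq:square}
\partial\cdot J\le\xi\,(Tu-V)^\mu(Tu-V)^\nu\partial_\mu\partial_\nu\phi+\xi Y-PD\le\xi Y-PD .
\end{equation}
The unknown velocity has dropped out. Inserting Eq.~(\ref{eq:eos}) and maximizing over $\xi$ removes the unknown density as well:
\begin{equation}\label{eq:point}
\partial\cdot J\le\frac{4aY^2}{D}+BD .
\end{equation}
In the core, $Y=D=0$ and the right-hand side is read as zero.

{\it (iii) Estimate of $Y$.} For our $V$, Eq.~(\ref{eq:hess}) holds with $W=\tilde T\tilde u+2\chi g^2x$. By Eq.~(\ref{eq:Dpar}) and the Cauchy--Schwarz inequality,
\begin{equation}
h(W,W)\le\left[\tilde T\sqrt{D_\parallel/2}+2k\sqrt{g^2h(x,x)}\right]^2
\le\left(\tfrac12\tilde T^2+4k^2\right)\left[D_\parallel+g^2h(x,x)\right].
\end{equation}
The last term of Eq.~(\ref{eq:hess}) is at most $4k^2(-\chi\nabla^2\Delta/\Delta)$. Moreover $h(\tilde u,x)=\tilde T\omega\rho/3\ge0$. Therefore
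\begin{equation}\label{eq:Y}
\tfrac12\tilde T^2D_\parallel\le Y\le\left(\tfrac12\tilde T^2+4k^2\right)D .
\end{equation}
Since $2k^2<\tilde T^2-T_1^2$ in $\Omega_1$, the right-hand side of Eq.~(\ref{eq:point}) is at most
\begin{equation}\label{eq:three}
(a\tilde T^4+B)D_\parallel+16a\,k^2(3\tilde T^2-2T_1^2)D_\parallel+\left[a(5\tilde T^2-4T_1^2)^2+B\right]D_\perp .
\end{equation}
All three terms are non-negative for $\tilde T>T_1$, so we may integrate them over that larger region.

{\it (iv) Integration.} By Eq.~(\ref{eq:measure}), the first term gives
\begin{equation}
S\left[\frac{T_0^2-T_1^2}{4}+\frac{B}{4a}\left(\frac{1}{T_1^2}-\frac{1}{T_0^2}\right)\right].
\end{equation}
When this is added to Eq.~(\ref{eq:init}), $T_0$ cancels, and what remains is $T_1S\,\varepsilon(T_1)/s(T_1)$.

For the other two terms, let a bar denote the transverse average with weight $\Delta$, which is the entropy weight. As $I_0$ is increasing, we have for $\tilde T\ge T_1$
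\begin{equation}
\overline{g^2L^2}\le\frac{L_1^2}{\ell^2}\,\frac{T_1^4}{\tilde T^4}.
\end{equation}
With $k\le g\tilde TL/2$ from Eq.~(\ref{eq:size}), the second term gives at most
\begin{equation}
2S\,\frac{L_1^2}{\ell^2}\,T_1^4\int_{T_1}^\infty\frac{3T^2-2T_1^2}{T^5}\,dT=2ST_1^2\,\frac{L_1^2}{\ell^2}.
\end{equation}

For the third term, let $Z(T)$ be the integral of $D_\perp$ over $\{\tilde T>T\}$. At fixed $\bm{r}$, the integrals of $h(x,x)$ and $\chi$ over $t$ and $z$ are both proportional to $\Delta^3$. Also $-\int\Delta^2\nabla^2\Delta\,d^2r=2\int\Delta|\nabla\Delta|^2d^2r$, and $x\cdot\partial\chi=h(x,x)$. Hence
\begin{equation}
Z(T)=\int d^2r\,g^2\int dt\,dz\,\left[h(x,x)+2\chi\right]
=\int d^2r\,g^2\int dt\,dz\,\partial_a(x^a\chi).
\end{equation}
The inner integral is a flux through the isotherm, since the segment $t=0$ does not contribute. On the isotherm $x\cdot d\sigma=\rho\,\tilde u\cdot d\sigma$, and $\tilde u\cdot d\sigma$ integrates to $2\Delta s_0/s(T)$. So Eq.~(\ref{eq:size}) gives
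\begin{equation}
Z(T)\le\frac{S\,T\,\overline{g^2L^2}}{2s(T)}\le\frac{S}{8a}\,\frac{L_1^2}{\ell^2}\,\frac{T_1^4}{T^6}.
\end{equation}
The coefficient of $D_\perp$ in Eq.~(\ref{eq:three}) increases with $v=\tilde T^2/T_1^2$, and $B\le aT_1^4$. Integrating by parts, we find that the third term gives at most
\begin{equation}
\frac{ST_1^2}{8}\,\frac{L_1^2}{\ell^2}\int_1^\infty\left[(5v-4)^2+1\right]\frac{3\,dv}{v^4}=4ST_1^2\,\frac{L_1^2}{\ell^2}.
\end{equation}

These estimates also show that the second derivatives of $\phi$ are integrable over $\Omega_1$. As $\partial\Phi$ and $\psi_+$ are bounded, Gauss's theorem applies to $J$ in spite of the singular edge at $t=0$. Adding the contributions proves Eq.~(\ref{eq:upper}). $\Box$

\medskip
For the contracted sphere, $T_0$ can be eliminated altogether. Since $I_0(\theta)\le e^\theta$, we have $L_1\le3\sqrt3\,S/[4\pi R^2s(T_1)]$. Take $T_1$ to be the larger of $T_c$ and $(S/aR^3)^{1/3}$. Then $12L_1^2/R^2\le0.129$, and $\varepsilon/s\le T$ gives
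\begin{equation}\label{eq:simple}
\frac{\mathcal{E}_T}{S}\le1.6\,\max\left\{T_c,\left(\frac{S}{aR^3}\right)^{1/3}\right\}.
\end{equation}
If this $T_1$ is not below $T_0$, Eq.~(\ref{eq:simple}) follows directly from energy conservation. So at fixed entropy and radius the transverse energy stays bounded, however thin and dense the initial state is.

\subsection{Lower bound and energy dependence}

For the contracted sphere, define $T_R=T_0e^{-\theta_R}$ by $L_1=R$, that is,
\begin{equation}\label{eq:TR}
\sqrt3\,e^{2\theta_R}I_0(\theta_R)=\gamma_0 .
\end{equation}
Integrating $s\lambda_\theta/3$ over the transverse plane gives the central entropy per unit rapidity of the plane flow on this isotherm,
\begin{equation}\label{eq:dSdy}
\frac{dS}{dy}=\frac{2\pi}{9}\left[1+\frac{I_1(\theta_R)}{I_0(\theta_R)}\right]R^3s(T_R).
\end{equation}
The bracket lies between 1 and 2. This is the second relation in Eq.~(\ref{eq:main}).

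\medskip
\noindent{\bf Result 2.} {\it There are numerical constants $c>0$ and $\gamma_*$ such that Eq.~(\ref{eq:main}) holds whenever $\gamma_0\ge\gamma_*$ and $T_R\ge T_c$. The matter is assumed to be a perfect fluid in the region $\Omega_1$ that belongs to $T_1=T_R$.}

\medskip
For the upper bound, use Result 1 with $T_1=2T_R$. Then $\varepsilon(T_1)/s(T_1)\le(3/4+1/64)T_1$, and $L_1/R\to1/8$ as $\gamma_0\to\infty$. The bound on $\mathcal{E}_T/(ST_R)$ thus tends to a value below $2.696$.

For the lower bound, apply Eq.~(\ref{eq:balance}) to $\Phi=-r$. The initial flux vanishes, and the divergence is minus the azimuthal stress divided by $r$. In the fluid this stress is at least $P$. So for any $G\subset\Omega_1$,
\begin{equation}\label{eq:PT}
\mathcal{P}_T\ge\int_G\frac{P}{r}\,d^4x .
\end{equation}
It remains to show that the actual pressure cannot be small. We take $T_1=T_R$ and
\begin{equation}
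G=\left\{r\le R/2,\quad \theta_R-n-1\le\theta\le\theta_R-n,\quad |y|\le\sqrt\theta\right\}.
\end{equation}
Here $n$ is a large number to be fixed below, and $\gamma_0$ is so large that $\theta_R\ge2n+2$. The constants implied by $\asymp$ and $\lesssim$ do not depend on $n$.

On $G$ we have $\theta-1/3\le q\le\theta$, and $I_0(\theta)\asymp e^\theta/\sqrt\theta$. Equations~(\ref{eq:lb}), (\ref{eq:kappa}) and (\ref{eq:size}) then give
\begin{equation}
\tilde T\asymp e^nT_R,\qquad \lambda_\theta\asymp\omega^{-1}\asymp L\asymp e^{-3n}R,\qquad
D_\parallel\asymp\frac{\tilde T}{L},\qquad D_\perp\lesssim\frac{\tilde TL}{R^2},\qquad k\lesssim\frac{\tilde TL}{R}.
\end{equation}
For large $n$ it follows that $G\subset\Omega_1$, and that $D\le2D_\parallel$ and $\tilde T\ge2T_c$ on $G$. The entropy of the plane flow that crosses each isotherm within $G$ is of order $R^2\sqrt\theta\,s(\tilde T)\lambda_\theta\asymp S$. So Eq.~(\ref{eq:measure}) gives
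\begin{equation}\label{eq:Gint}
\int_Ga\tilde T^4D_\parallel\,d^4x\asymp e^{2n}T_R^2S .
\end{equation}

On $G$, write $-PD=-2PD+PD$ in Eq.~(\ref{eq:square}), and apply Eq.~(\ref{eq:eos}) to the first part only. This yields
$\partial\cdot J\le2aY^2/D+2BD+PD$.
By the left inequality in Eq.~(\ref{eq:Y}), the new bound is below that of Eq.~(\ref{eq:point}) by
\begin{equation}
\frac{2aY^2}{D}-BD-PD\ge\left(\frac{a\tilde T^4}{8}-2P\right)D_\parallel .
\end{equation}
The final flux of $J$ is non-negative, and the proof of Result 1 bounded it by $13\,T_R^2S$. Repeating that proof with the new bound on $G$, we obtain
\begin{equation}
2\int_GPD_\parallel\,d^4x\ge\frac18\int_Ga\tilde T^4D_\parallel\,d^4x-13\,T_R^2S .
\end{equation}
By Eq.~(\ref{eq:Gint}), we can fix $n$ so large that the right-hand side is $\gtrsim e^{2n}T_R^2S$. Since $D_\parallel\lesssim e^{4n}T_R/R$, we get $\int_GP\,d^4x\gtrsim e^{-2n}RT_RS$. Equation~(\ref{eq:PT}) now gives $\mathcal{P}_T\ge cT_RS$. $\Box$

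\medskip
At fixed inelasticity and radius, $\varepsilon_0\asymp\gamma_0^2$ and $T_0\asymp\gamma_0^{1/2}$. Equation~(\ref{eq:TR}) gives $e^{3\theta_R}\asymp\gamma_0\sqrt{\ln\gamma_0}$. Therefore
\begin{equation}
\frac{\mathcal{P}_T}{S}\asymp\frac{\mathcal{E}_T}{S}\asymp\frac{s_{NN}^{1/12}}{(\ln s_{NN})^{1/6}},
\end{equation}
whereas the initial temperature grows as $s_{NN}^{1/4}$. This is the temperature of the plane flow at $t\sim R$ (Eq.~(49) of Ref.~\cite{Kam}). Landau's two-stage estimate thus has the correct order, including the logarithm.

\subsection{Flat profiles and the step}\label{sec:disc}

The constants in Eq.~(\ref{eq:upper}) are generous, and it improves on energy conservation only from about RHIC energies on. A tighter bound holds for Landau's original disc, $r\le R$ and $|z|\le\Delta$. It uses the longitudinal work~\cite{GM} done in the region that the transverse rarefaction has not yet reached~\cite{Baym}.

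A sound signal in the plane flow has $dr^2\le(dt^2-dz^2)/3$. We assume that no disturbance from the rim travels faster. The plasma then follows the plane flow for $r<R-t/\sqrt3$. At $z=0$, Eq.~(\ref{eq:lb}) shows that this flow reaches $\theta$ at the time
\begin{equation}
t=\sqrt3\,\Delta\,j(\theta),\qquad j(\theta)=1+\int_0^\theta e^{2\theta'}\left[I_0(\theta')+I_1(\theta')\right]d\theta' .
\end{equation}
Let $\theta_c=\ln(T_0/T_c)$, let $t_c$ be the corresponding time, and define
\begin{equation}\label{eq:wdelta}
w=e^{\theta_c}\left[\frac{3+e^{-4\theta_c}}{4}-\sqrt3\int_0^{\theta_c}e^{-4\theta}j\,d\theta\right],\qquad
\delta=\frac{\sqrt3\,\Delta}{R}\,\frac{e^{\theta_c}}{w}\int_0^{\theta_c}e^{-4\theta}j^2\,d\theta .
\end{equation}

\noindent{\bf Result 3.} {\it Under this assumption, and for $t_c\le\sqrt3R$, the transverse Lorentz factor $\gamma_T=\sqrt{1+u_T^2}$ on the freeze-out isotherm obeys}
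\begin{equation}\label{eq:disc}
T_{fo}\langle\gamma_T\rangle\le\frac{T_c(1+\delta)}{\nu},\qquad \nu=\frac{1}{wS}\int e^{-|y|}dS .
\end{equation}
{\it Here $y$ is the fluid rapidity, and the average has the midrapidity weight $e^{-|y|}dS$.}

\medskip
To prove this, apply Eqs.~(\ref{eq:balance}) and (\ref{eq:fo}) to $\hat T^{\mu\nu}$ with $\Phi=t-|z|$. We have $u^\nu\partial_\nu\Phi\ge\gamma_Te^{-|y|}$, and the divergence is a layer of strength $-2\hat T^{zz}\le0$ on the plane $z=0$. Keeping only the undisturbed part of this layer, where the pressure is $\tilde P(t)$, gives
\begin{equation}\label{eq:work}
T_{fo}\int\gamma_Te^{-|y|}dS\le2\pi R^2\left[\Delta(\varepsilon_0+P_{fo})-\int_0^{t_c}(\tilde P-P_{fo})\left(1-\frac{t}{\sqrt3R}\right)^2dt\right].
\end{equation}
The right-hand side increases with $P_{fo}$, so we may replace $P_{fo}$ by $P_c$. We then use $(1-x)^2\ge1-2x$ and $\tilde P-P_c=aT_0^4(e^{-4\theta}-e^{-4\theta_c})$. After an integration by parts, the terms of order $R^2$ give $T_cwS$, and the term of order $R$ gives $T_cwS\delta$. $\Box$

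\medskip
The same balance is an equality for the plane flow, which shows that $w$ is the mean of $e^{-|y|}$ in that flow at $T_c$. The factor $\nu$ is fixed by the multiplicity and the rapidity distribution, and equals 1 if these are the same as in the plane flow. We do not bound it.

Table~\ref{tab:disc} evaluates Eq.~(\ref{eq:wdelta}). From 8.8 to 200~GeV the initial energy density grows by a factor of about 650, while $T_c(1+\delta)$ grows by a quarter. The hadronic equation of state does not enter.

\begin{table}
\caption{\label{tab:disc}The bound of Eq.~(\ref{eq:disc}) for EOS-I and a disc with the volume of the contracted sphere, $\Delta=2R/3\gamma_0$. We take $\varepsilon_0=\zeta n_0\gamma_0(\sqrt{s_{NN}}-2m_N)$, with inelasticity $\zeta=0.67$ and nuclear density $n_0=0.14$~fm$^{-3}$. The integrals were done by Simpson's rule from tabulated Bessel functions.}
\begin{tabular}{|c|c|c|c|c|c|c|}
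\hline\hline
$\sqrt{s_{NN}}$ & $\varepsilon_0$ & $T_0$ & $t_c/R$ & $w$ & $\delta$ & $T_c(1+\delta)$\\
(GeV) & (GeV/fm$^3$) & (MeV) & & & & (MeV)\\
\hline\hline
8.8 & 3.0 & 192 & 0.30 & 0.75 & 0.06 & 170\\
\hline
12.3 & 6.4 & 234 & 0.29 & 0.59 & 0.13 & 180\\
\hline
17.3 & 13.3 & 283 & 0.29 & 0.49 & 0.18 & 188\\
\hline
130 & 830 & 800 & 0.45 & 0.30 & 0.31 & 210\\
\hline
200 & 1980 & 993 & 0.52 & 0.29 & 0.33 & 213\\
\hline
\end{tabular}
\end{table}

Reference~\cite{source} also used a second compact initial state, with a longitudinal velocity $u^z(z)$ that increases with $z$. For this state, take $\Phi(0,z)=-\int_0^zu^zdz'$, which is concave. Extend it to $t>0$ as the infimum of the planes with gradient $u_a(z)$ that touch it at $t=0$. Then $u^\nu\partial_\nu\Phi\ge\gamma_T$ everywhere, and the initial flux of $\hat T^{\mu\nu}\partial_\nu\Phi$ is $(\varepsilon_0+P_{fo})S/s_0$. Hence, for any transverse shape,
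\begin{equation}
T_{fo}\langle\gamma_T\rangle\le\frac{\varepsilon_0+P_{fo}}{s_0}\le T_0 ,
\end{equation}
where the average is now over all the entropy at freeze-out. If the initial state is in the mixed phase, $T_{fo}\langle\gamma_T\rangle$ cannot exceed $T_c$. This is the upper half of Van Hove's plateau, as an exact inequality.

For comparison, the NeXus results in Table~II of Ref.~\cite{source} have $T_{fo}/\sqrt{1-\bar v_T^2}$ between 150 and 165~MeV at all SPS and RHIC energies.

\section{Conclusions}

We have determined, up to numerical factors, the transverse momentum produced from Landau's contracted sphere at high energy. The proof holds in 3+1 dimensions, with a first-order transition and with shocks. The scale is the temperature at an entropy density of order $(dS/dy)/R^3$, the same scale that boost-invariant simulations find for extended initial states~\cite{GGLO}. It grows as $s_{NN}^{1/12}(\ln s_{NN})^{-1/6}$.

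This limits the explanation given in Ref.~\cite{source}. At a given multiplicity and radius, a high initial energy density cannot make the mean transverse mass arbitrarily large. Any excess due to a compact initial state is a bounded factor. For a flat disc with $\nu=1$, $T_{fo}\langle\gamma_T\rangle$ exceeds $T_c$ by at most about 18\% at the SPS and 33\% at RHIC.

Our bounds do not decide whether Landau's initial condition fits the measured kaon slopes. They concern the transverse momentum of all hadrons and the mean flow, not the shape of the kaon spectrum, and the factor they leave open is larger than the experimental errors. The constant $c$ has not been computed, and net baryon density and viscosity of the plasma are not included.

\end{document}
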